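\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}

\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Int}{\mathbb{Z}}
\newcommand{\Real}{\mathbb{R}}
\newcommand{\dem}{\noindent{\bf Proof.\ }}
\newcommand{\fin}{\hfill$\Box$\medskip}

\title{On the series of Chowla and Wilton,\\ by way of neighbouring fractions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
{\sc Abstract}
\end{center}
\begin{quote}
{\footnotesize We give a short, self-contained proof of the theorem of Balazard and Martin comparing the series of Chowla and Wilton, including the convergence criterion and the value of the jumps. No functional equation is used. At two neighbouring fractions, the partial sums of Chowla's series differ by an explicit double harmonic sum, which is evaluated by the trapezoidal rule and Stirling's formula.}
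\end{quote}

\begin{center}
{\sc Keywords}
\end{center}
\begin{quote}
{\footnotesize Bernoulli function, Continued fractions, Farey neighbours, Wilton function\\
MSC classification: 40A05 (11A55)}
\end{quote}

\section{Introduction}

Let $\lfloor x\rfloor$ and $\{x\}$ be the integer and fractional parts of $x\in\Real$, and put
\[
B_1(x)=\begin{cases}\{x\}-1/2 & (x\notin\Int)\\ 0 & (x\in\Int).\end{cases}
\]
For $0\le x<1$, the continued fraction algorithm produces the numbers
\[
\alpha_0(x)=x,\qquad \alpha_{k+1}(x)=\{1/\alpha_k(x)\}.
\]
It stops at the first index $K=K(x)$ with $\alpha_K(x)=0$, called the \emph{depth} of $x$; for irrational $x$, we have $K=\infty$. We write $\beta_k=\alpha_0\alpha_1\cdots\alpha_k$ and $\beta_{-1}=1$.

We are concerned with the two series
\[
\fhi_1(x)=\sum_{n\ge1}\frac{B_1(nx)}{n},\qquad
\W(x)=\sum_{0\le k<K}(-1)^k\beta_{k-1}(x)\log\bigl(1/\alpha_k(x)\bigr),
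\]
the second being extended to $\Real$ with period $1$. Both converge at a rational $x$: the second is a finite sum, and in the first the sequence $B_1(nx)$ is periodic with mean zero.

\smallskip

The series $\fhi_1$ occurs in work of Chowla \cite{chowla}. Wilton \cite{wilton} introduced $\W$ to describe the set of convergence of
\[
\psi_1(x)=-\frac1\pi\sum_{n\ge1}\frac{\tau(n)}{n}\sin(2\pi nx),
\]
the formal Fourier expansion of $\fhi_1$ (here $\tau$ is the divisor function). La Bret\`eche and Tenenbaum \cite{bt}, and independently Oskolkov \cite{oskolkov}, showed that Wilton's criterion also governs $\fhi_1$. Balazard and Martin \cite{autocor,bm} proved this again, and determined the regularity of $\fhi_1+\frac12\W$; they point out that its boundedness already appears in \cite{oskolkov}.

The aim of this note is to simplify the proof of their result. The statement below is Theorem~1 of \cite{bm}, together with the limits and the convergence criterion given in \S5.2 and \S5.4 of that paper. We set
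\[
C=\log 2\pi-\gamma=1.26\ldots,
\]
where $\gamma$ is Euler's constant.

\begin{theo}[Balazard and Martin]\label{main}
The series $\fhi_1$ and $\W$ have the same set of convergence. On this set, $\fhi_1+\frac12\W$ agrees with a function $G:\Real\to\Real$ which has period $1$, is bounded, and is continuous at every irrational. At each rational $r=p/q$, in lowest terms with $q\ge1$, this function has a jump:
\begin{equation}\label{jump}
G(r+0)=G(r)+\frac{C}{2q},\qquad G(r-0)=G(r)-\frac{C}{2q}.
\end{equation}
\end{theo}

Our method is to keep the number of terms fixed in
\[
\fhi_1(x,N)=\sum_{1\le n\le N}\frac{B_1(nx)}{n},
\]
and to move the variable from $0$ to $x$ through the convergents of $x$. The effect of each step is given by an exact formula involving only $N$ and two consecutive denominators. All the assertions of the theorem come from estimating this formula.

\smallskip

Standard facts on continued fractions are collected in \S\ref{cf}. In \S\ref{history}, which is not needed for the proof, we compare the method with earlier ones and indicate its sources. The main estimate is established in \S\ref{core}, and the theorem is deduced in \S\ref{appli}. Throughout, $N$ is a positive integer and all implied constants are absolute.

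\section{Continued fractions}\label{cf}

\subsection{Notation}

We refer to \cite{hw}, Chapter X, for the classical theory. Let $x\in[0,1)$ have depth $K$; we often omit the variable $x$. Its partial quotients are $a_{k+1}=\lfloor1/\alpha_k\rfloor$ for $0\le k<K$, and its convergents are
\[
r_k=p_k/q_k=[0;a_1,\dots,a_k].
\]
Thus $r_0=0$, and $r_K=x$ if $x$ is rational, while $r_k\to x$ otherwise. With $q_{-1}=0$ and $q_0=1$, we have, for $0\le k<K$,
\begin{equation}\label{basic}
q_{k+1}=a_{k+1}q_k+q_{k-1},\qquad p_{k+1}q_k-p_kq_{k+1}=(-1)^k.
\end{equation}
From $1/\alpha_k=a_{k+1}+\alpha_{k+1}$ we obtain, by induction,
\begin{equation}\label{beta}
1/\beta_{k-1}=q_k+\alpha_kq_{k-1}.
\end{equation}
The inequalities $q_{k+1}\ge q_k$ and $q_{k+2}\ge2q_k$ give
\begin{equation}\label{tail}
\sum_{j\ge k}q_j^{-1/2}\ll q_k^{-1/2}.
\end{equation}

\subsection{Cells}\label{cells}

Let $k\ge0$, and let $b_1,\dots,b_k$ be positive integers. The numbers
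\[
x=[0;b_1,\dots,b_{k-1},b_k+y]\qquad(0<y<1)
\]
(with $x=y$ if $k=0$) form an open interval, called a \emph{cell} of depth $k$. The map $y\mapsto x$ is a homeomorphism, increasing for even $k$ and decreasing for odd $k$. On this cell, $K(x)>k$, the convergent $r_k=[0;b_1,\dots,b_k]$ is constant, and
\begin{equation}\label{alpha}
\alpha_k=y,\qquad \alpha_j=[0;b_{j+1},\dots,b_k+y]\quad(0\le j<k).
\end{equation}

An irrational of $(0,1)$ lies in a cell of each depth. A rational $r\in(0,1)$ has two expansions,
\begin{equation}\label{two}
r=[0;a_1,\dots,a_K]=[0;a_1,\dots,a_K-1,1].
\end{equation}
The cell of the expansion of even length adjoins $r$ on the right, and the other cell adjoins it on the left. Likewise, the empty expansion gives a cell to the right of $0$, and $[0;1]$ gives one to the left of $1$. In each case, $x\to r$ amounts to $y\to0$, and then $q_{k+1}\ge\lfloor1/y\rfloor\to\infty$.

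\section{Historical overview of the methods}\label{history}

The proof in \cite{bm} follows the method of Hardy and Littlewood \cite{hl}, as Wilton had done for $\psi_1$. It starts from an approximate functional equation, which relates $\fhi_1(x,N)$ to a shorter sum at $\{1/x\}$. This equation is taken from a formula of B\'aez-Duarte, Balazard, Landreau and Saias \cite{bbls}, itself derived by partial summation from a lattice point identity of Sylvester. It involves the autocorrelation function
\[
A(x)=\int_0^\infty\{t\}\{xt\}\,\frac{dt}{t^2}.
\]
A general convergence criterion is then proved by iterating such equations. Finally, $G$ is constructed and studied as the solution of an exact functional equation, using the continuity of $A$; the constant $C$ enters as $A(1)$.

Here the two functional equations, their iteration and the function $A$ are all replaced by the computation in \S\ref{core}. We retain from \cite{bm} the use of dominated convergence, and of the two cells adjoining a rational. The general criterion of \cite{bm}, which has other uses, and the expression of $G$ in terms of $A$ are neither used nor reproved.

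\smallskip

The work closest to ours is that of Bettin (\cite{bettin}, Proposition~1), who expands $\psi_1(x)$ in a series whose terms depend on two consecutive denominators $q_k$, $q_{k+1}$. The limiting case $N\to\infty$ of Proposition~\ref{estimate} below is essentially contained there. His argument uses the reciprocity formula of Bettin and Conrey (see \cite{bc}) and the functional equation of the Estermann function. To reach irrational $x$, it also uses the estimates and the convergence criterion of \cite{bt}. We avoid these tools by having an elementary estimate valid for every $N$.

\smallskip

The count behind Proposition~\ref{exact} is classical. It is a form of Popoviciu's formula for the number of representations of an integer as $uq+vq'$ with $u,v\ge0$ (see \cite{br}, Chapter~1). The resulting double sum is a truncation, at the exponent $2s=1$, of Zagier's series for the period function of an Eisenstein series, which has the same weights $1/2$ on the boundary (see \cite{lz}).

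\section{The partial sums at two neighbouring fractions}\label{core}

\subsection{An exact formula}

In this section, $r=p/q$ and $r'=p'/q'$ are fractions such that
\[
1\le q\le q',\qquad p'q-pq'=\eps\in\{-1,1\},
\]
and we study
\[
\Delta(N)=\eps\bigl(\fhi_1(r',N)-\fhi_1(r,N)\bigr).
\]

\begin{prop}\label{exact}
We have
\begin{equation}\label{cone}
\Delta(N)=\frac{N}{qq'}-\sideset{}{^*}\sum_{\substack{u,v\ge0\\ 0<uq+vq'\le N}}\frac1{uq+vq'},
\end{equation}
where $u,v$ are integers and the star gives weight $1/2$ to the terms with $uv=0$.
\end{prop}

\dem
The step function $t-B_1(t)$ rises by $1$ at each integer, where it takes the mean of its two limits. Since $\eps(r'-r)=1/(qq')$, it follows that, for $n\ge1$,
\[
\frac{n}{qq'}-\eps\bigl(B_1(nr')-B_1(nr)\bigr)
\]
is the number of integers $m$ between $nr$ and $nr'$, an endpoint being counted with weight $1/2$.

The vectors $(p,q)$ and $(p',q')$ form a basis of $\Int^2$, in which $(m,n)$ has coordinates
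\[
u=\eps q'(nr'-m),\qquad v=\eps q(m-nr).
\]
The integers $m$ just counted therefore correspond bijectively to the solutions of $uq+vq'=n$ with $u,v\ge0$, and the endpoints to those with $uv=0$. Divide by $n$ and sum over $n\le N$.\fin

\subsection{Statement of the estimate}

We write $\log^+t=\max(\log t,0)$.

\begin{prop}\label{estimate}
We have
\begin{align}
\Delta(N)&=-\frac1{2q}\log^+\frac Nq+O\Bigl(\frac1q\Bigr) &&(N<q'),\label{short}\\
\Delta(N)&=\frac1{2q}\Bigl(C-\log\frac{q'}q\Bigr)+O\Bigl(\frac1{q'}+\frac{q'}{qN}\Bigr) &&(N\ge q').\label{long}
\end{align}
\end{prop}

For the proof, let $S_v$ be the contribution of a given value of $v$ to the starred sum in \eqref{cone}.

\subsection{The case $N<q'$}

Only $v=0$ contributes, and
\[
S_0=\frac1{2q}\sum_{1\le u\le N/q}\frac1u=\frac1{2q}\log^+\frac Nq+O\Bigl(\frac1q\Bigr).
\]
As $N/(qq')<1/q$, this proves \eqref{short}.

\subsection{The case $N\ge q'$}

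The same harmonic sum now gives
\begin{equation}\label{row0}
S_0=\frac1{2q}\Bigl(\log\frac Nq+\gamma\Bigr)+O\Bigl(\frac1N\Bigr).
\end{equation}

Put $z=N/q'$ and let $1\le v\le z$. The denominators in $S_v$ are $vq',vq'+q,\dots,M$, where $M\ge q$ and $N-q<M\le N$; in particular $M>N/2$. We sum the trapezoidal rule
\[
\frac12\Bigl(\frac1t+\frac1{t+q}\Bigr)=\frac1q\log\frac{t+q}{t}+O\Bigl(\frac{q^2}{t^3}\Bigr)
\]
over those denominators $t$ which are less than $M$. Since $q\le q'$, we obtain
\[
S_v=\frac1q\log\frac{M}{vq'}+\frac1{2M}+O\Bigl(\frac{q}{(vq')^2}\Bigr)
=\frac1q\log\frac zv+O\Bigl(\frac1N+\frac1{v^2q'}\Bigr).
\]
These errors, for $1\le v\le z$, add up to $O(1/q')$. With $V=\lfloor z\rfloor$, Stirling's formula gives
\begin{align*}
\sum_{1\le v\le z}\log\frac zv&=V\log\frac zV+V-\frac12\log(2\pi V)+O\Bigl(\frac1V\Bigr)\\
&=z-\frac12\log(2\pi z)+O\Bigl(\frac1z\Bigr).
\end{align*}
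Hence
\begin{equation}\label{rows}
\sum_{1\le v\le z}S_v=\frac{N}{qq'}-\frac1{2q}\log\frac{2\pi N}{q'}+O\Bigl(\frac1{q'}+\frac{q'}{qN}\Bigr).
\end{equation}
Inserting \eqref{row0} and \eqref{rows} in \eqref{cone} proves \eqref{long}.\fin

\section{Application to the series of Chowla and Wilton}\label{appli}

\subsection{The Wilton function}

For $x\in[0,1)$ and $0\le k<K$, write
\[
w_k(x)=(-1)^k\beta_{k-1}\log(1/\alpha_k),\qquad \W_k(x)=\sum_{0\le j<k}w_j(x).
\]
The numbers $1/\alpha_k$ and $t=q_{k+1}/q_k$ both lie in $[a_{k+1},a_{k+1}+1]$. So $\log(1/\alpha_k)=\log t+O(1/t)$ and, by \eqref{beta}, $q_k\beta_{k-1}=1+O(1/t)$. Multiplying, and noting that $\log(2t)/(tq_k)\ll q_{k+1}^{-1/2}$, we get
\begin{equation}\label{wk}
w_k(x)=\frac{(-1)^k}{q_k}\log\frac{q_{k+1}}{q_k}+O\bigl(q_{k+1}^{-1/2}\bigr).
\end{equation}

\subsection{The function $G$}

By \eqref{basic}, Proposition~\ref{estimate} applies to $r_k$ and $r_{k+1}$, with $\eps=(-1)^k$. For $0\le k<K$, put
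\[
g_k(x)=\fhi_1(r_{k+1})-\fhi_1(r_k)+\tfrac12w_k(x).
\]
Let $N\to\infty$ in \eqref{long} and use \eqref{wk}. The logarithms cancel, leaving
\begin{equation}\label{gk}
g_k(x)=(-1)^k\frac{C}{2q_k}+O\bigl(q_{k+1}^{-1/2}\bigr).
\end{equation}
In particular $g_k(x)\ll q_k^{-1/2}$. By \eqref{tail}, the formula
\[
G(x)=\sum_{0\le k<K}g_k(x)\qquad(0\le x<1)
\]
therefore defines a bounded function, which we extend to $\Real$ with period $1$. At a rational the sum is finite and telescopes. As $\fhi_1(0)=0$, we find
\begin{equation}\label{rational}
G(r)=\fhi_1(r)+\tfrac12\W(r)\qquad(r\in\mathbb{Q}).
\end{equation}

\begin{prop}\label{regularity}
The function $G$ is continuous at every irrational, and satisfies \eqref{jump} at every rational.
\end{prop}

\dem
Let $k<K(x)$. In the sum defining $G(x)$, telescope the terms of index less than $k$, and apply \eqref{gk} and \eqref{tail} to the others:
\begin{equation}\label{local}
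G(x)=\fhi_1(r_k)+\tfrac12\W_k(x)+(-1)^k\frac{C}{2q_k}+O\bigl(q_{k+1}^{-1/2}\bigr).
\end{equation}

On a cell of depth $k$, the quantities $r_k$ and $q_k$ are constant, and $\W_k$ is continuous by \eqref{alpha}. The oscillation of $G$ at an irrational $x_0\in(0,1)$ is thus $O\bigl(q_k(x_0)^{-1/2}\bigr)$ for every $k$, and hence is zero.

Now let $x$ tend to a rational $r=p/q\in[0,1]$ within one of the adjoining cells of \S\ref{cells}, of depth $k$. Then $r_k=r$, $q_k=q$ and $q_{k+1}\to\infty$. Moreover $\W_k(x)\to\W(r)$, term by term, by \eqref{alpha} and \eqref{two}. Indeed, when the expansion ends in $1$ there is one extra term, $w_{k-1}(x)$, but it tends to $0$ because $\alpha_{k-1}(x)\to1$. By \eqref{rational} and \eqref{local},
\[
G(x)\to G(r)+(-1)^k\frac{C}{2q}.
\]
Since $k$ is even to the right of $r$ and odd to the left, this gives \eqref{jump} at every rational, by periodicity.\fin

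\subsection{The partial sums of $\fhi_1(x)$}

The next statement holds whether or not the two series converge.

\begin{prop}\label{partial}
Let $x\in(0,1)$ be irrational, and define $j=j(N)$ by $q_j\le N<q_{j+1}$. Then
\begin{equation}\label{limit}
\fhi_1(x,N)+\frac12\W_j(x)+\frac{(-1)^j}{2q_j}\log\frac{N}{q_j}\to G(x)\qquad(N\to\infty).
\end{equation}
\end{prop}

\dem
The function $\fhi_1(\cdot,N)$ vanishes at $0$ and is continuous at $x$, so that
\[
\fhi_1(x,N)=\sum_{k\ge0}d_k(N),\qquad d_k(N)=\fhi_1(r_{k+1},N)-\fhi_1(r_k,N).
\]
For $k\ge j$ we use \eqref{short}, in which the logarithm vanishes unless $k=j$. With \eqref{tail}, this gives
\[
\sum_{k\ge j}d_k(N)=-\frac{(-1)^j}{2q_j}\log\frac N{q_j}+O\bigl(q_j^{-1/2}\bigr).
\]
The left side of \eqref{limit} is therefore
\[
\sum_{0\le k<j}\bigl(d_k(N)+\tfrac12w_k(x)\bigr)+O\bigl(q_j^{-1/2}\bigr).
\]
In this sum $N\ge q_{k+1}$, so by \eqref{long} and \eqref{wk} the term of index $k$ is $O(q_k^{-1/2})$, uniformly in $N$. As $N\to\infty$, this term tends to $g_k(x)$, and $j\to\infty$. Dominated convergence yields \eqref{limit}.\fin

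\subsection{Conclusion}

Let $x\in(0,1)$ be irrational. If $\fhi_1(x)$ converges, take $N=q_j$ in \eqref{limit}, for $j=1,2,\dots$. This shows that $\W(x)$ converges.

If $\W(x)$ converges, then $w_j(x)\to0$, and \eqref{wk} gives
\[
0\le\frac1{q_j}\log\frac N{q_j}\le\frac1{q_j}\log\frac{q_{j+1}}{q_j}\to0\qquad(N\to\infty,\ j=j(N)).
\]
By \eqref{limit}, the series $\fhi_1(x)$ converges, and its sum is $G(x)-\frac12\W(x)$.

The rational points are covered by \eqref{rational}, and periodicity extends these conclusions to $\Real$. As $G$ is bounded and has the properties stated in Proposition~\ref{regularity}, Theorem~\ref{main} is proved.\fin

{\footnotesize
\begin{thebibliography}{99}

\bibitem{bbls} L. B\'aez-Duarte, M. Balazard, B. Landreau and E. Saias, \'Etude de l'autocorr\'elation multiplicative de la fonction ``partie fractionnaire'', \emph{Ramanujan J.} 9 (2005), 215--240.

\bibitem{autocor} M. Balazard and B. Martin, Sur l'autocorr\'elation multiplicative de la fonction ``partie fractionnaire'' et une fonction d\'efinie par J. R. Wilton, arXiv:1305.4395 (2013).

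\bibitem{bm} M. Balazard and B. Martin, Sur certaines \'equations fonctionnelles approch\'ees, li\'ees \`a la transformation de Gauss, arXiv:1807.05719 (2018).

\bibitem{br} M. Beck and S. Robins, \emph{Computing the Continuous Discretely}, Springer, 2007.

\bibitem{bettin} S. Bettin, On the distribution of a cotangent sum, \emph{Int. Math. Res. Not.} (2015), 11419--11432; arXiv:1411.2293.

\bibitem{bc} S. Bettin and J. B. Conrey, Period functions and cotangent sums, \emph{Algebra Number Theory} 7 (2013), 215--242.

\bibitem{bt} R. de la Bret\`eche and G. Tenenbaum, S\'eries trigonom\'etriques \`a coefficients arithm\'etiques, \emph{J. Anal. Math.} 92 (2004), 1--79.

\bibitem{chowla} S. Chowla, Some problems of diophantine approximation (I), \emph{Math. Z.} 33 (1931), 544--563.

\bibitem{hl} G. H. Hardy and J. E. Littlewood, Some problems of diophantine approximation, II, \emph{Acta Math.} 37 (1914), 193--239.

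\bibitem{hw} G. H. Hardy and E. M. Wright, \emph{An Introduction to the Theory of Numbers}, 5th ed., Oxford University Press, 1979.

\bibitem{lz} J. Lewis and D. Zagier, Period functions for Maass wave forms. I, \emph{Ann. of Math.} 153 (2001), 191--258.

\bibitem{oskolkov} K. I. Oskolkov, The series $\sum\sum e^{2\pi imnx}/(mn)$ and a problem of Chowla, \emph{Trudy Mat. Inst. Steklova} 248 (2005), 204--222.

\bibitem{wilton} J. R. Wilton, An approximate functional equation with applications to a problem of Diophantine approximation, \emph{J. reine angew. Math.} 169 (1933), 219--237.

\end{thebibliography}
}

\end{document}
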